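\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Id}{{\bf 1}}

\begin{document}

\title{An elementary construction of asymptotic representations of Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Charles--Polterovich theorem on projective approximation of groups of Hamiltonian diffeomorphisms in Schatten norms. It rests on a Gaussian integral, Taylor's formula and a parity argument. The K\"ahler assumption is not needed.
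\end{abstract}

\section{Introduction and main results}

Charles and Polterovich \cite{CP} found that quantization restricts the groups which can act on a symplectic manifold by Hamiltonian diffeomorphisms. They attach unitary matrices to Hamiltonian paths through the Schr\"odinger equation, and then show that, up to a phase and a small error, only the endpoint of the path matters. In this note we attach a matrix directly to the diffeomorphism, by compressing its action on sections of a line bundle to an explicit finite-dimensional subspace. We start with the statements.

\subsection{The phase space}

Throughout, $(M^{2n},\om)$ is a closed symplectic manifold, connected as in \cite[Section 4.2]{CP}, and $\Ham(M,\om)$ is its group of Hamiltonian diffeomorphisms. We impose the topological hypothesis of \cite{CP}:
\begin{itemize}
\item[(C)] the class $[\om]/2\pi$ is integral, and $c_1(TM)$ is even on the kernel of $[\om]:H_2(M,\Z)\to\R$.
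\end{itemize}

\subsection{Asymptotic projective representation}

Write $\|\cdot\|_p$ for the unnormalized Schatten $p$-norm, so that $\|\cdot\|_\infty$ is the operator norm. On the projective unitary group $\mathbb{PU}(\Hilb)$ put
$$\delta_p(U,U')=\min_{|z|=1}\|U-zU'\|_p\;.$$

\begin{thm}\label{thm-rep}
Assume {\rm (C)}. For large $k$ there are Hilbert spaces $\Hilb_k$ and maps $\rho_k:\Ham(M,\om)\to\mathbb{PU}(\Hilb_k)$ such that
\begin{itemize}
\item[{\rm (i)}] $\dim\Hilb_k=(1+o(1))\,(k/2\pi)^n\int_M\om^n/n!$;
\item[{\rm (ii)}] $\delta_\infty(\rho_k(\phi)\rho_k(\psi),\rho_k(\phi\psi))=\bigo(1/k)$ for all $\phi,\psi$;
\item[{\rm (iii)}] $\liminf\delta_\infty(\rho_k(\phi),\Id)\geq\sqrt2$ for all $\phi\neq\Id$.
\end{itemize}
\end{thm}
The proof is completed in Section \ref{sec-proof}.

\subsection{Constraints on Hamiltonian group actions}

Following \cite{CP}, call a group $\Gamma$ \emph{$p$-norm projectively approximated} if it admits maps $\rho_k:\Gamma\to\mathbb{PU}(\Hilb_k)$, with $\dim\Hilb_k\to\infty$, such that
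$$\delta_p(\rho_k(x)\rho_k(y),\rho_k(xy))\to0\ \text{ for all }x,y,\qquad
\liminf\delta_p(\rho_k(x),\Id)>0\ \text{ for }x\neq1\;.$$

\begin{thm}\label{thm-main}
Assume {\rm (C)} and let $p>n$. Then every subgroup of $\Ham(M,\om)$ is $p$-norm projectively approximated. Hence a group without this property has no faithful Hamiltonian action on $M$.
\end{thm}

\begin{proof}
In dimension $d$ we have $\delta_\infty\leq\delta_p\leq d^{1/p}\delta_\infty$. Thus (i) and (ii) bound the defect in $\delta_p$ by $\bigo(k^{n/p-1})$, and (iii) gives the lower bound.
\end{proof}

For K\"ahler manifolds and finitely presented subgroups, this is the main theorem of \cite{CP} (Theorem 1.11 there). As explained in \cite{CP}, it excludes the groups constructed in \cite{LO}.

\subsection{Bibliographical and historical remarks}

The proof in \cite{CP} has three stages. First, the subprincipal calculus of Toeplitz operators \cite{C07}, which depends on Bergman kernel asymptotics, produces a ``fine'' quantization. Second, an Egorov theorem and a homotopy argument treat the universal cover of $\Ham(M,\om)$. Third, loops are treated using the asymptotics of quantum propagators \cite{CLF}, the Maslov index and an input from Floer theory.

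We use none of these results. Our only asymptotic expansion has two terms and is proved in Lemma \ref{lem-calc}. Its second term is never computed: it is odd, and it drops out for that reason.

The ingredients have the following origins. The closest earlier work is by Charles \cite{C07}. On K\"ahler manifolds with a half-form bundle, he obtained an asymptotic representation from half-form morphisms, using Fourier integral operators and complex stationary phase. Our lifts adapt his morphisms to condition (C), with the auxiliary bundle chosen as in \cite{CP}. Quantization of maps by compression is due to Daubechies \cite{D} in the linear case and to Zelditch \cite{Z} in general; Lemma \ref{lem-lin} is a form of the classical metaplectic cocycle identity. Projectors attached to different almost complex structures were composed by Ioos \cite{I}. Defining $\Hilb_k$ as a spectral subspace of a Gaussian kernel is an idea from \cite{C16}, and parity in kernel expansions is exploited in \cite{MM,C16,C20}. Our contribution is to combine these ideas into an argument which needs no prior theory of Bergman kernels or Toeplitz operators.

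Sections \ref{sec-lin}--\ref{sec-quant} contain the whole proof. Section \ref{sec-compl}, on which nothing else depends, discusses the intermediate results of \cite{CP}.

\section{The linear model}\label{sec-lin}

Equip $\C^n$ with $\om=i\sum d\xi_j\wedge d\bar\xi_j$ and with the measure $d\xi=\om^n/((2\pi)^nn!)$, so that $\int e^{-|\xi|^2}d\xi=1$. Write $\xi\cdot\eta=\sum\xi_j\eta_j$. The twisted convolution
$$(a*b)(\xi)=\int a(\eta)\,b(\xi-\eta)\,e^{-\frac i2\om(\eta,\xi)}\,d\eta$$
is an associative product on Schwartz functions. Each linear symplectic map $S$ gives an automorphism $S_*a=a\circ S^{-1}$ of this product. Taking $S=-\Id$, we see that parities multiply. For the Gaussian $\ga(\xi)=e^{-|\xi|^2/2}$, expanding the square gives
\begin{equation}\label{eq-hol}
\begin{split}
(\ga*a)(\xi)&=\ga(\xi)\int e^{\xi\cdot\bar\eta}\,\ga(\eta)a(\eta)\,d\eta\;,\\
(a*\ga)(\xi)&=\ga(\xi)\int e^{\bar\xi\cdot\eta}\,\ga(\eta)a(\eta)\,d\eta\;.
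\end{split}
\end{equation}
In particular $\ga*\ga=\ga$.

Write $S\xi=A\xi+B\bar\xi$, with $A=A_S$ and $B=B_S$. Since $S$ is symplectic, $S^{-1}\xi=A^*\xi-B^t\bar\xi$. Expanding $SS^{-1}=S^{-1}S=\Id$ shows that $A$ is invertible, and that $Y_S=A^{-1}B$ and $Z_S=\bar BA^{-1}$ are symmetric of norm less than $1$. Put $D_S=\overline{\det A_S}$.

\begin{lemma}\label{lem-lin}
Let $S,T$ be linear symplectic maps.
\begin{itemize}
\item[{\rm (a)}] If $b$ is odd, then $\ga*b*S_*\ga=0$.
\item[{\rm (b)}] $\ga*S_*\ga*(ST)_*\ga=c\;\ga*(ST)_*\ga$, where $c\in\C$ satisfies $c^2D_SD_T=D_{ST}$.
\end{itemize}
\end{lemma}

\begin{proof}
The even function $q_S(\xi)=\exp\bigl(-\frac12A^{-1}\xi\cdot\overline{S^{-1}\xi}\bigr)$ satisfies
\begin{equation}\label{eq-q}
q_S(\xi)=\ga(\xi)\,e^{\frac12Z_S\xi\cdot\xi},\qquad
q_S(Sw)=\ga(w)\,e^{-\frac12Y_S\bar w\cdot\bar w}\;.
\end{equation}
For any Schwartz function $b$, put $f=(\ga*b*S_*\ga)/q_S$. By \eqref{eq-hol} and \eqref{eq-q}, $f$ is holomorphic and $f\circ S$ is antiholomorphic. So $(\partial f)A=0$ and $f$ is constant, that is,
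\begin{equation}\label{eq-line}
\ga*b*S_*\ga\in\C\,q_S\;.
\end{equation}
For odd $b$ this function is both odd and even, which proves (a).

Taking $b=\ga$, we get $\ga*S_*\ga=t_Sq_S$. Evaluation at $0$ yields
$$t_S=\int\ga(w)\ga(Sw)\,dw={\det}_\R\bigl(\tfrac12(\Id+S^tS)\bigr)^{-1/2}=|D_S|^{-1},$$
since the real transpose $S^t$ satisfies $\frac12((S^t)^{-1}+S)=A$.

By \eqref{eq-line} for $ST$, the identity in (b) holds for some $c$. Its left side equals $(\ga*S_*\ga)*S_*(\ga*T_*\ga)$. Evaluating at $0$ again, we find $c\,t_{ST}=t_St_TG$, where
$$G=\int q_S(Sw)q_T(w)\,dw=\int e^{-|w|^2-\frac12Y_S\bar w\cdot\bar w+\frac12Z_Tw\cdot w}\,dw\;.$$
By the Gaussian integral formula,
$$G^{-2}=\det\begin{pmatrix}\Id&Y_S\\-Z_T&\Id\end{pmatrix}=\det(\Id+Y_SZ_T)\;.$$
But $A_{ST}=A_SA_T+B_S\bar B_T=A_S(\Id+Y_SZ_T)A_T$. Therefore
$$c^2=\frac{|D_{ST}|^2}{|D_SD_T|^2}\cdot\frac{\det A_S\det A_T}{\det A_{ST}}=\frac{D_{ST}}{D_SD_T}\;,$$
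as claimed.
\end{proof}

\section{Constructing the quantum spaces}

\subsection{Line bundles}

Fix an almost complex structure $J$ compatible with $\om$, and the metric $|\xi|^2=\frac12\om(\xi,J\xi)$. Unitary frames identify each tangent space with the model of Section \ref{sec-lin}. On $M$ we use the measure $dx=\om^n/((2\pi)^nn!)$.

Let $L$ be a Hermitian line bundle with a unitary connection of curvature $-i\om$, and let $K=\overline{\Lambda^n_\C TM}$. The kernel of $[\om]$ is a direct summand of $H_2(M,\Z)$, with quotient $\Z$. By (C), $-\frac12c_1(TM)$ is integer valued on it, so it agrees there with $c_1(F)$ for some Hermitian line bundle $F$. Write
$$F^2=N\otimes K\;.$$
Then $c_1(N)$ vanishes on the kernel of $[\om]$, so over $\R$ it is a multiple of $[\om]$. Equip $N$ with a unitary connection of curvature $-i\lambda\om$, $\lambda\in\R$, and $F$ with any unitary connection.

Our operators are sequences, indexed by $k$, acting on $L^2(M,L^k\otimes F)$. We usually omit the index and put $\ep=k^{-1/2}$. For operators, $\bigo(\cdot)$ refers to the operator norm.

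By a \emph{bundle map} over a symplectomorphism $\phi$ we mean a pair $g=(\phi^L,\sigma)$ of smooth automorphisms of $L$ and $F$ covering $\phi$, where $\phi^L$ preserves the metric and the connection. The same letter denotes the operator
$$(g\Psi)(\phi x)=\bigl((\phi^L)^{\otimes k}\otimes\sigma\bigr)\Psi(x)\;.$$
Both $g$ and $g^{-1}$ are $\bigo(1)$.

\subsection{A two-term calculus}

Call a sequence of kernels $E$ \emph{localized} if
$$|E(x,y)|\leq Ck^n\bigl(1+\sqrt k\,d(x,y)\bigr)^{-2n-1}\;.$$
The corresponding operator is then $\bigo(1)$, by Schur's test. Its Hilbert--Schmidt norm and the norms $\|E(\cdot,x)\|_{L^2}$ are $\bigo(k^{n/2})$.

A \emph{symbol} is a smooth function $a(x,\xi)$ on $TM$ whose derivatives of all orders in bundle charts decay rapidly in $\xi$, locally uniformly in $x$. An example is $\ga=e^{-|\xi|^2/2}$. Parity and the product $*$ are taken fibrewise, and $\phi_*a=a\circ d\phi^{-1}$.

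Fix $r>0$ smaller than the injectivity radius. For $d(x,y)<r$, let $\tau(x,y)$ be the parallel transport in $L^k\otimes F$ along the short geodesic from $y$ to $x$. Let $\Op(a)$ be the operator with the localized kernel
$$k^n\,a(x,\ep^{-1}\exp_x^{-1}y)\,\tau(x,y)\;,$$
extended by zero for $d(x,y)\geq r$. Note that $c\Op(a)=\Op(ca)$ for $c\in C^\infty(M)$.

\begin{lemma}\label{lem-calc}
Let $a,b$ be symbols and $g$ a bundle map over $\phi$. There are symbols $e,e'$ and localized kernels $E,E'$ such that
\begin{align}
\Op(a)\Op(b)&=\Op(a*b)+\ep\Op(e)+\ep^2E\;,\label{eq-prod}\\
g\Op(a)g^{-1}&=\Op(\phi_*a)+\ep\Op(e')+\ep^2E'\;.\label{eq-conj}
\end{align}
If $a$ and $b$ are even, then $e$ and $e'$ are odd.
\end{lemma}

\begin{proof}
Kernels which are uniformly $\bigo(k^{-\infty})$ can be absorbed in the remainders. The kernel of the product at $(x,z)$ is an integral over $y\in M$. By rapid decay we may therefore assume that $y=\exp_xu$ and $z=\exp_xv$, with $|u|,|v|$ less than a small fixed $r'$.

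The vector $\exp_y^{-1}z$ vanishes for $u=v$. So it equals $R(x,u,v)(v-u)$ for a smooth family of linear maps $R:T_xM\to T_yM$ with $R(x,0,0)=\Id$. For small $r'$ their inverses are bounded. Next,
$$\tau(x,y)\tau(y,z)\,dy=e^{-ik\alpha(x,u,v)}\beta(x,u,v)\,\tau(x,z)\,du\;.$$
Here $\alpha$ is the symplectic area of the geodesic triangle $xyz$, and $\beta$ is the holonomy of $F$ times the Jacobian of $\exp_x$. Both are smooth, and $\beta(x,0,0)=1$. In the chart $\exp_x$ the sides of the triangle are straight up to second order errors, so
$$\alpha=\tfrac12\om(u,v)+\bigo(|u|^3+|v|^3)\;.$$
After the substitution $u=\ep\eta$, $v=\ep\xi$, the kernel is $k^n\tau(x,z)\int I_\ep\,d\eta$, where
$$I_\ep(\eta,\xi)=a(x,\eta)\;b\bigl(\exp_x\ep\eta,\,R(\xi-\eta)\bigr)\;e^{-i\alpha/\ep^2}\,\beta\;,$$
and $R,\alpha,\beta$ are evaluated at $(x,\ep\eta,\ep\xi)$.

Now let $\ep$ range over $[-1,1]$, keeping $|\ep\eta|,|\ep\xi|<r'$. For $w=(\eta,\xi)$ we have
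$$\ep^{-2}\alpha(x,\ep w)=\int_0^1(1-t)\,\alpha''(x,t\ep w)(w,w)\,dt\;,$$
where $\alpha''$ is the Hessian in $(u,v)$. This real function is smooth across $\ep=0$, and its derivatives grow polynomially in $w$. Hence $I_\ep$ is smooth, and its derivatives decay rapidly in $w$, uniformly in $\ep$ and $x$. By Taylor's formula, for every $m$,
$$I_\ep=I_0+\ep I_0'+\bigo\bigl(\ep^2(1+|\eta|+|\xi|)^{-m}\bigr),\qquad I_0'=\partial_\ep I_\ep|_{\ep=0}\;.$$
Integrate in $\eta$, extending the first two integrals to all of $T_xM$ at a cost $\bigo(k^{-\infty})$. Since $\int I_0\,d\eta=a*b$, we obtain \eqref{eq-prod} with the symbol $e=\int I_0'\,d\eta$. If $a$ and $b$ are even, then
$$I_{-\ep}(-\eta,-\xi)=I_\ep(\eta,\xi)\;.$$
So $I_0'$ is odd, and therefore $e$ is odd.

For \eqref{eq-conj}, put $x'=\phi^{-1}x$ and $z'=\phi^{-1}z$, with $z=\exp_xv$. With new smooth $R,\alpha,\beta$,
$$\exp_{x'}^{-1}z'=R(x,v)v,\qquad g\,\tau(x',z')\,g^{-1}=e^{-ik\alpha(x,v)}\beta(x,v)\,\tau(x,z)\;,$$
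where $R(x,0)=d_x\phi^{-1}$ and $\beta(x,0)=1$. Because $\phi^L$ preserves the connection, $\alpha$ is the symplectic area between the geodesic $xz$ and the image of the geodesic $x'z'$. In the chart $\exp_x$ both curves have the form $t\mapsto tv+\bigo(|v|^2)$ in the $C^1$ sense, so $\alpha=\bigo(|v|^3)$. The kernel of $g\Op(a)g^{-1}$ at $v=\ep\xi$ is $k^n\tau(x,z)I_\ep(\xi)$, where now
$$I_\ep(\xi)=a\bigl(x',R(x,\ep\xi)\xi\bigr)\,e^{-i\alpha(x,\ep\xi)/\ep^2}\,\beta(x,\ep\xi)\;.$$
Here $I_0=\phi_*a$, and $I_{-\ep}(-\xi)=I_\ep(\xi)$ for even $a$. Taylor's formula applies as before.
\end{proof}

For an even symbol $a$, write $X\sim a$ if
$$X=\Op(a)+\ep\Op(b)+\bigo(\ep^2)\quad\text{for some odd symbol }b\;.$$
This relation respects sums and left multiplication by smooth functions. By Lemma \ref{lem-calc},
\begin{equation}\label{eq-rules}
X\sim a,\ X'\sim a'\quad\Longrightarrow\quad XX'\sim a*a',\quad gXg^{-1}\sim\phi_*a\;.
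\end{equation}

\subsection{The projector}

The operator $P=\Op(\ga)$ has kernel $k^ne^{-kd(x,y)^2/2}\tau(x,y)$ for $d(x,y)<r$. So it is self-adjoint and Hilbert--Schmidt, and uniformly in $x$
\begin{equation}\label{eq-col}
\|P(\cdot,x)\|_{L^2}^2=(1+o(1))\,k^n\;.
\end{equation}
Let $\chi$ be the indicator function of $[\frac12,\infty)$. Put $\Pi=\chi(P)$, and define $\Hilb_k$ as the image of $\Pi$.

\begin{lemma}\label{lem-proj}
We have $\Pi\sim\ga$ and $\dim\Hilb_k=(1+o(1))\,k^n\int_Mdx$.
\end{lemma}

\begin{proof}
Since $\ga*\ga=\ga$, Lemma \ref{lem-calc} shows that $\ep^{-1}(P^2-P)$ is localized. For real $t$,
$$|\chi(t)-(3t^2-2t^3)|\leq8|t^2-t|^2,\qquad|\chi(t)-t|\leq2|t^2-t|\;.$$
The first inequality gives $\Pi=3P^2-2P^3+\bigo(\ep^2)$, so $\Pi\sim\ga$ by \eqref{eq-rules}. The second gives $\|\Pi-P\|_2=\bigo(\ep k^{n/2})$. As $\dim\Hilb_k=\|\Pi\|_2^2$, we conclude by \eqref{eq-col}.
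\end{proof}

\section{Quantization of Hamiltonian diffeomorphisms}\label{sec-quant}

\subsection{Lifts}

The complex linear part of the differential of a symplectomorphism $\phi$ induces an automorphism $D_\phi$ of $K$ covering $\phi$. In unitary frames it is the multiplication by $D_S$, where $S$ is the matrix of $d\phi$. Since $A_{S^{-1}}=A_S^*$, we have $D_{\phi^{-1}}=D_\phi^*$.

We call a bundle map $g=(\phi^L,\sigma)$ a \emph{lift} of $\phi$ if, on $F^2=N\otimes K$,
\begin{equation}\label{eq-lift}
\sigma^{\otimes2}=\phi^N\otimes D_\phi\;,
\end{equation}
where $\phi^N$ preserves the metric and the connection of $N$. In this case the adjoint operator $g^*$, given by $((\phi^L)^{-1},\sigma^*)$, is a lift of $\phi^{-1}$.

\begin{lemma}\label{lem-lift}
Every $\phi\in\Ham(M,\om)$ has a lift. For each $k$, the operators given by two lifts of $\phi$ differ by a scalar of modulus one.
\end{lemma}

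\begin{proof}
Let $\phi_t$ be a path from $\Id$ to $\phi$, generated by vector fields $v_t$ with $i_{v_t}\om=-df_t$. Following Kostant \cite{K}, define $\phi_t^L$ as the parallel transport along trajectories multiplied by $\exp(-i\int_0^tf_s\circ\phi_s\,ds)$. It preserves the connection, because a local primitive $\theta$ of $\om$ satisfies $\mathcal L_{v_t}\theta=d(\theta(v_t)-f_t)$. Define $\phi_t^N$ in the same way, with $\lambda f_s$ in the exponent.

The pointwise solutions $\sigma$ of \eqref{eq-lift} along the path form a double cover of $M\times[0,1]$. The identity is a section over $M\times\{0\}$, and it extends by homotopy lifting. This proves existence.

Given two lifts, the ratio of the maps $\phi^L$ is a parallel function of modulus one, hence a constant. The same holds for the ratio of the maps $\sigma^{\otimes2}$. Since $M$ is connected, it holds for the maps $\sigma$ as well.
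\end{proof}

\subsection{Composition of compressions}

\begin{prop}\label{prop-key}
Let $g,h$ be lifts of $\phi,\psi$. There is a function $c\in C^\infty(M,\C^*)$ such that $cgh$ is a lift of $\phi\psi$ and
$$\Pi g\Pi h\Pi=\Pi\,cgh\,\Pi+\bigo(1/k)\;.$$
\end{prop}

\begin{proof}
Put $\ga_1=\phi_*\ga$ and $\ga_2=(\phi\psi)_*\ga$. Lemma \ref{lem-lin}(b), applied in each tangent space, gives a function $c$ with
$$\ga*\ga_1*\ga_2=c\;\ga*\ga_2,\qquad c^2D_\phi D_\psi=D_{\phi\psi}\;.$$
The first identity at $\xi=0$ shows that $c$ is smooth. The second shows that $cgh$, with $c$ acting on $F$, satisfies \eqref{eq-lift}.

Consider the idempotents $\Pi_1=g\Pi g^{-1}$ and $\Pi_2=gh\,\Pi\,(gh)^{-1}$. We have
$$\Pi g\Pi h\Pi-\Pi\,cgh\,\Pi=Xgh,\qquad\text{where }X=\Pi(\Pi_1-c)\Pi_2\;.$$
By Lemma \ref{lem-proj} and \eqref{eq-rules}, $\Pi_j\sim\ga_j$ and
$$X\sim\ga*\ga_1*\ga_2-c\;\ga*\ga_2=0\;.$$
This means that $X=\ep\Op(b)+\bigo(\ep^2)$ with $b$ odd. Now use \eqref{eq-prod} and Lemma \ref{lem-lin}(a):
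$$X=\Pi X\Pi_2=\ep\Op(\ga*b*\ga_2)+\bigo(\ep^2)=\bigo(\ep^2)\;.$$
Since $gh=\bigo(1)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rep}}\label{sec-proof}

Item (i) is contained in Lemma \ref{lem-proj}.

For a lift $g$ of $\phi$, put $V(g)=\Pi g|_{\Hilb_k}$. By Lemma \ref{lem-lift}, lifts of the identity act by scalars of modulus one. So Proposition \ref{prop-key} with $h=g^*$ gives
$$V(g)V(g)^*=z_k\Id+\bigo(1/k),\qquad|z_k|=1\;.$$
The left side is nonnegative, whence $z_k=1+\bigo(1/k)$. Consequently the unitary factor $U(g)$ in a polar decomposition of $V(g)$ satisfies $U(g)=V(g)+\bigo(1/k)$. Choose a lift $g$ of each $\phi$ and set
$$\rho_k(\phi)=[U(g)]\in\mathbb{PU}(\Hilb_k)\;.$$
Proposition \ref{prop-key} and Lemma \ref{lem-lift} yield item (ii).

Finally, suppose that $\phi(x)\neq x$. Apply $P(\cdot,x)$ to a unit vector of the fibre at $x$, and let $\Psi$ be the resulting section, normalized in $L^2$. Since $\ep^{-1}(P^2-P)$ is localized, \eqref{eq-col} gives $\|P\Psi-\Psi\|=\bigo(\ep)$. As $|1-\chi(t)|\leq2|1-t|$, also $\|\Pi\Psi-\Psi\|=\bigo(\ep)$.

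The sections $\Psi$ and $g\Psi$ are bounded in $L^2$ and concentrate at the distinct points $x$ and $\phi(x)$, so $\langle g\Psi,\Psi\rangle\to0$. Hence the unit vectors $\Psi'=\Pi\Psi/\|\Pi\Psi\|$ of $\Hilb_k$ satisfy $\langle U(g)\Psi',\Psi'\rangle\to0$. Therefore
$$\delta_\infty(\rho_k(\phi),\Id)^2\geq\min_{|z|=1}\|U(g)\Psi'-z\Psi'\|^2=2-2|\langle U(g)\Psi',\Psi'\rangle|\longrightarrow2\;,$$
which is item (iii). \qed

\section{Complements on the universal cover}\label{sec-compl}

On the way to their main theorem, Charles and Polterovich construct fine quantizations and compute the propagators of loops. Our argument bypasses these two results and does not reprove them. It does recover the resulting unitary asymptotic representation of the universal cover, as follows.

\subsection{Fixing the phases}

In Lemma \ref{lem-lift} use Hamiltonians of zero mean. The lift then depends only on the homotopy class $\widetilde\phi$ of the path. Indeed, along a homotopy $\phi_{t,s}$ with fixed endpoints, $\phi^L$ is multiplied by a constant $e^{i\vartheta(s)}$. Trajectories are critical points of the action, so
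$$\vartheta'(s)=-\int_0^1(\partial_sf_{t,s})(\phi_{t,s}x)\,dt\quad\text{for every }x\;.$$
Averaging over $x$ gives $\vartheta'=0$. The same argument applies to $\phi^N$, and then $\sigma$ is independent of $s$ by continuity.

The product path $\phi_t\psi_t$ has the lift $cgh$ of Proposition \ref{prop-key}. For $L$ and $N$ this follows from the composition law of Hamiltonians, and for $F$ from continuity in $t$. Thus $\mu_k(\widetilde\phi)=U(g)$ satisfies
$$\mu_k(\widetilde\phi)\mu_k(\widetilde\psi)=\mu_k(\widetilde\phi\widetilde\psi)+\bigo(1/k)\;.$$
By Lemma \ref{lem-lift}, it sends $\pi_1(\Ham(M,\om))$ exactly to scalars.

\subsection{Arbitrary fine quantizations}

For completeness, we condense the argument of \cite[Theorem 1.5]{CP}, where a fine quantization is given in advance. So let $Q_k$ be linear maps from $C^\infty(M,\R)$ to Hermitian matrices with $\|Q_k(f)\|_\infty=\max|f|+\bigo(1/k)$. Suppose that $k\hbar_k\to1$ and that $\widehat f=-i\hbar_k^{-1}Q_k(f)$ satisfies
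$$[\widehat f,\widehat u]=-\widehat{\{f,u\}}+\bigo(1/k)\;,$$
where $\{f,u\}$ is the derivative of $u$ along the Hamiltonian field of $f$. As in \cite{CP}, the maps $Q_k$ are understood to be continuous and this remainder to be uniform on compact families. Let $W_t$ solve $\dot W=\widehat{f_t}W$, $W_0=\Id$. For any smooth family $u_t$,
\begin{equation}\label{eq-heis}
\frac{d}{dt}\bigl(W^{-1}\widehat uW\bigr)=W^{-1}\bigl(\widehat{\partial_tu}+\widehat{\{f,u\}}\bigr)W+\bigo(1/k)\;.
\end{equation}
The three assertions of that theorem follow from this identity.

\emph{Up to $\bigo(1/k)$, $W_1$ depends only on $\widetilde\phi$.} For a homotopy with fixed endpoints, let $f$ and $u$ be the zero mean Hamiltonians in the directions $t$ and $s$. Then $\partial_sf=\partial_tu+\{f,u\}$, and $u$ vanishes at $t=0,1$. By Duhamel's formula and \eqref{eq-heis},
$$W_1^{-1}\partial_sW_1=\int_0^1W^{-1}\,\widehat{\partial_sf}\,W\,dt=\bigo(1/k)\;.$$

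\emph{Up to $\bigo(1/k)$, $W_1$ is multiplicative.} A product in the universal cover is represented by a concatenation, and propagators multiply exactly under concatenation.

\emph{If $\phi\neq\Id$, then $\|W_1-\Id\|_\infty\geq\frac12+\bigo(1/k)$.} Take $u$ with $\max|u|=1$ and support displaced by $\phi$. Applying \eqref{eq-heis} to $u\circ\phi_t^{-1}$ gives $W_1Q_k(u)W_1^{-1}=Q_k(u\circ\phi^{-1})+\bigo(k^{-2})$. Hence $\|[W_1-\Id,Q_k(u)]\|_\infty=1+\bigo(1/k)$, and the bound follows.

\end{document}
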